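\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{$\mathbb{A}^1$-cylinders in families over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Kishimoto proved that over an uncountable field of characteristic zero, the geometric generic fiber of a family of $\A^1$-cylindrical varieties is $\A^1$-cylindrical. We show that in positive characteristic this statement holds exactly over the fields of infinite transcendence degree. The counterexamples come from a family of hypersurface complements in an affine space whose members are cylindrical precisely when their parameters are algebraically dependent over $\F_p$. In characteristic zero, we remove the hypothesis on the field whenever the maximal rationally connected fibrations of the fibers have relative dimension at most two.
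\end{abstract}

\maketitle

\section*{Introduction}

A variety is $\A^1$-cylindrical, or simply \emph{cylindrical}, if it has a nonempty open subset isomorphic to a product $Z\times\A^1$. Given a family $f:X\to S$ of such varieties, one wants to know whether cylinders in the fibers can be assembled into a cylinder in the total space. Conic bundles show that a base change must be allowed, so the question concerns the geometric generic fiber $X_{\bar\eta}$. For smooth families of complex affine surfaces it was answered positively by Gurjar, Masuda and Miyanishi \cite{GMM} and by Dubouloz and Kishimoto \cite{DK16}. To discuss arbitrary families, consider the following property of a field $k$:
\begin{itemize}
\item[(C)] \emph{If $f:X\to S$ is a dominant morphism of geometrically integral $k$-varieties whose general closed fibers are cylindrical over their residue fields, then $X_{\bar\eta}$ is cylindrical.}
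\end{itemize}
The conclusion provides a dominant quasi-finite morphism $T\to S$, \'etale in characteristic zero, such that $X\times_ST$ contains a cylinder over $T$. Dubouloz and Kishimoto \cite[Theorem 1]{DK} proved that uncountable fields of characteristic zero satisfy (C).

Their argument, like that of the Generic Equivalence Theorem of Kraft and Russell \cite{KR}, realizes the generic fiber as a closed fiber, and it only needs $k$ to have infinite transcendence degree. Over a smaller field every closed point of $S$ may be special, and a different approach is required. Our first result settles the question in positive characteristic.

\begin{thm}\label{thm:fields}
Every field of infinite transcendence degree over its prime field satisfies \textup{(C)}. Conversely, let $k$ be any field of finite transcendence degree over $\F_p$. Then there is a smooth affine morphism $f:X\to\A^1_k$, with $X$ open in an affine space, such that every closed fiber is cylindrical over its residue field and the geometric generic fiber is not cylindrical.
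\end{thm}

The new part is the converse. Over $\overline{\F}_p$ it is familiar that all closed fibers can be special, because of complex multiplication or torsion points; see \cite[\S1.2]{MP}, and \cite{LN} for Mori dream spaces. To treat all fields of finite transcendence degree, we show that cylinders can detect algebraic dependence.

\begin{thm}\label{thm:poly}
For every prime $p$ and every $n\geq1$, there is a polynomial $F\in\F_p[s_1,\dots,s_n,X_1,\dots,X_N]$ with the following property. For every field $\kappa$ of characteristic $p$ and every $s\in\kappa^n$, the polynomial $F_s=F(s,\cdot)$ is nonzero, and $\A^N_\kappa\setminus\{F_s=0\}$ is cylindrical over $\kappa$ if and only if $s_1,\dots,s_n$ are algebraically dependent over $\F_p$.
\end{thm}

In characteristic zero we obtain a positive result over all fields, including $\mathbb{Q}$ and $\overline{\mathbb{Q}}$. The closest earlier statement in arbitrary dimension is \cite[Theorem 2]{DK}, which applies to cylinders that are vertically maximal and have a non uniruled base. We drop the first condition and weaken the second.

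\begin{thm}\label{thm:zero}
Let $k$ be any field of characteristic zero and let $f:X\to S$ be a dominant morphism of geometrically integral $k$-varieties. Assume one of the following:
\begin{enumerate}
\item[a)] For general closed points $s\in S$, the fiber $X_s$ contains a cylinder $Z_s\times\A^1$ such that $Z_s$ has a dominant rational map to a non uniruled variety of dimension at least $\dim Z_s-1$.
\item[b)] We have $\dim X-\dim S\leq2$, and $X_s$ is cylindrical for a Zariski dense set of closed points $s$.
\end{enumerate}
Then there is an \'etale morphism $T\to S$ such that $X\times_ST$ contains a cylinder over $T$.
\end{thm}

The fibers need not be normal, affine or complete. A point counts as non uniruled, so a) covers all families of cylindrical surfaces, and all families of cylindrical threefolds whose smooth projective models are not rationally connected. The introduction of \cite{DK} suggests that uniqueness of the fiberwise cylinders should make the base change unnecessary. Our results confirm this in the following form.

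\begin{cor}\label{cor:unique}
Let $f:X\to S$ be a dominant morphism of geometrically integral varieties over a field $k$ of characteristic zero. Suppose that its general geometric closed fibers are irreducible and contain exactly one cylinder up to equivalence. If $k$ has infinite transcendence degree, or if a hypothesis of Theorem \ref{thm:zero} holds, then $X$ contains a cylinder over $S$.
\end{cor}

By \cite[Proposition 11]{DK}, this contains \cite[Theorem 2]{DK} for geometrically irreducible fibers. We do not decide whether fields of finite transcendence degree over $\mathbb{Q}$ satisfy (C) for all families. Remark \ref{rem:open} shows what a positive answer would imply.

Section one collects the known results that we use. Section two contains two geometric tools: a way to encode the existence of a rational point as the existence of a cylinder, and a lifting result for cylinders in surfaces over a discrete valuation ring. The first is used in section three to prove Theorems \ref{thm:fields} and \ref{thm:poly}. The second is combined in section four with Andr\'e's specialization theorem to prove Theorem \ref{thm:zero}.

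\section{Preliminaries}

A variety is a separated reduced scheme of finite type over a field. A property holds for general points if it holds on a dense open subset.

\subsection{Cylinders}

A \emph{cylinder over $S$} in an $S$-scheme $X$ of finite type is a nonempty open subscheme together with an $S$-isomorphism to $Z\times\A^1$, where $Z$ is an $S$-scheme. Its \emph{lines} are the fibers of the projection to $Z$. To \emph{shrink} it is to replace $Z$ by a nonempty open subset. Two cylinders in an irreducible variety are \emph{equivalent} if their lines through a general point coincide. If $Z$ is reduced, every unit on $Z\times\A^1$ comes from $Z$.

\begin{lem}\label{lem:basic}
Let $X$ be a scheme of finite type over a field $\kappa$.
\begin{enumerate}
\item[a)] If $X_K$ is cylindrical over some extension $K$ of $\kappa$, then $X_{\bar\kappa}$ is cylindrical.
\item[b)] If the generic fiber of a morphism from $X$ to an integral $\kappa$-variety $B$ is cylindrical over $\kappa(B)$, then $X$ is cylindrical over $B$, hence over $\kappa$.
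\item[c)] A cylinder in $X$ can be shrunk so as to avoid a given closed subset of codimension at least two.
\end{enumerate}
\end{lem}

\begin{proof}
For a), as in \cite[Lemma 12]{DK}, spread the cylinder out over a finitely generated $\kappa$-subalgebra of $K$ and specialize to a general closed point. Assertion b) also follows by spreading out. For c), a subset of codimension at least two of $Z\times\A^1$ does not dominate $Z$.
\end{proof}

\subsection{N\'eron--Severi groups and rational surfaces}

\begin{thm}[{Andr\'e \cite{An}; see \cite[Theorem 1.1 and Proposition 3.6]{MP}}]\label{thm:andre}
Let $S$ be an irreducible variety over an algebraically closed field $k$ of characteristic zero, and let $W\to S$ be smooth and proper. There is a point $s\in S(k)$ such that $W_s$ and $W_{\bar\eta}$ have the same Picard number. For every such $s$, the specialization map $\NS(W_{\bar\eta})\to\NS(W_s)$ is an isomorphism.
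\end{thm}

We use the following facts on a minimal smooth projective geometrically rational surface $M$ over a field $K$ of characteristic zero \cite{Is80}, \cite[\S4]{Is96}. It is $K$-rational if and only if $K_M^2\geq5$ and $M(K)\neq\emptyset$. If $K_M^2\geq5$, then $M$ is a form of $\PP^2$, a form of a Hirzebruch surface, or a del Pezzo surface of degree $6$ or $5$.

\begin{lem}\label{lem:rational}
Let $M$ be a smooth projective geometrically rational surface over $K$ with $K_M^2\geq5$. Assume that
\begin{itemize}
\item[$(*)$] for every finite extension $L/K$, the map $\Pic(M_L)\to\Pic(M_{\bar K})^{\Gal(\bar K/L)}$ is surjective.
\end{itemize}
Then $M$ is $K$-rational.
\end{lem}

\begin{proof}
Property $(*)$ is preserved by finite extensions. It also passes to the target of a birational morphism, by pulling back classes and pushing forward divisors. So we may assume that $M$ is minimal, and it suffices to find a rational point.

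A form of $\PP^2$ satisfying $(*)$ is trivial. Let $M$ be a form of a Hirzebruch surface. If the Galois action on $\Pic(M_{\bar K})$ is trivial, the fiber class defines a morphism to $\PP^1_K$. The class of a section gives a line bundle of degree one on each fiber, so $M(K)\neq\emptyset$. If the action is nontrivial, $M$ is the Weil restriction of a conic over a quadratic extension $L$. This conic has an $L$-point by the previous case.

A del Pezzo surface of degree $6$ contracts onto a form of $\PP^2$ over an extension of degree dividing $2$, and onto a form of $\PP^1\times\PP^1$ over an extension of degree dividing $3$. Hence it is rational over both. The complement of its six lines is a torsor under a torus \cite[\S30]{Ma}. The class of this torsor is killed by $2$ and by $3$, so it is trivial. Finally, a del Pezzo surface of degree $5$ always has a rational point \cite{SD}.
\end{proof}

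\section{Cylinders over function fields}

\subsection{Encoding rational points}

\begin{prop}\label{prop:encode}
Let $A$ be a noetherian ring, let $\bw=(w_1,\dots,w_l)$ be variables, and let $V$ be a projective scheme over $A[\bw]$. There is a polynomial $F\in A[X_1,\dots,X_N]$ such that for every homomorphism $s:A\to\kappa$ to a field, $F_s$ is nonzero and the following are equivalent:
\begin{enumerate}
\item[i)] $X_s=\A^N_\kappa\setminus\{F_s=0\}$ is cylindrical over $\kappa$;
\item[ii)] $V$ has a point with values in the $A[\bw]$-algebra $K=\kappa(\bw)$.
\end{enumerate}
\end{prop}

\begin{proof}
After a Veronese embedding, $V$ is the zero set of quadratic forms $f_1,\dots,f_c$ in $M$ variables with coefficients in $A[\bw]$. Put $m=c+1$. Take new variables $\theta_1,\dots,\theta_m$ and vectors $Y_1,\dots,Y_m$ of $M$ variables each, and set
\[
g_i=\sum_{j=1}^m\theta_jf_i(Y_j),\qquad F=w_1\cdots w_l\,\theta_1\cdots\theta_m\prod_{i=1}^c(1+g_i).
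\]
Setting $Y=0$ shows that $F_s\neq0$.

Suppose that $v\in K^M$ is a nonzero common zero of the $f_i$. Write $Y_j=\lambda_jv+Y_j'$, with $Y_j'$ in a fixed complement of $Kv$. If $b_i$ denotes the polar form of $f_i$, then
\[
g_i=\sum_j\lambda_j\theta_jb_i(v,Y'_j)+\sum_j\theta_jf_i(Y_j').
\]
Over the field $L=K(\theta,Y')$, the $g_i$ are thus $c$ affine functions of the $c+1$ variables $\lambda_j$. They are invariant under the translations along some line. Hence the nonempty open subset $\{\prod(1+g_i)\neq0\}$ of $\A^m_L$ is a cylinder. Two applications of Lemma \ref{lem:basic} b) give i).

Conversely, let $Z\times\A^1$ be a cylinder in $X_s$. The units $w_i$ and $\theta_j$ come from $Z$. So we obtain a cylinder over $K'=K(\theta)$ in the open subset $\{\prod(1+g_i)\neq0\}$ of $\A^{mM}_{K'}$. Since $K'$ is infinite, this cylinder has a $K'$-point. The line through that point is a nonconstant vector $Y(T)\in K'[T]^{mM}$ for which all $1+g_i(Y(T))$ are units, hence constants. The leading coefficient $y=(y_1,\dots,y_m)$ of $Y(T)$ is therefore a nonzero common zero of the $g_i$.

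We conclude as in Springer's theorem on quadratic forms over valued fields. Clear denominators, so that $y_j\in K[\theta]^M$, and order monomials lexicographically. For $y_j\neq0$, let $v_j\theta^{\mu_j}$ be its leading term, with $0\neq v_j\in K^M$. The monomials $\theta_j\theta^{2\mu_j}$ are pairwise distinct by parity. If $j$ gives the largest one, its coefficient in $g_i(y)$ is $f_i(v_j)$. So $f_i(v_j)=0$ for all $i$.
\end{proof}

\subsection{Lifting cylinders in surfaces}\label{sub:lift}

Deformations of pairs were used for affine surfaces in \cite{GMM}. We need a version for arbitrary open surfaces that does not extend the ground field.

Let $\OO$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$ of characteristic zero. We say that a smooth projective $\OO$-scheme $W$ \emph{lifts line bundles} if every line bundle on $W_\kappa$ is numerically equivalent to the restriction of a line bundle on $W$.

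Let $Y$ be smooth and projective over $\OO$, with geometrically connected fibers of dimension two. Let $D\subset Y$ be a relative simple normal crossing divisor. The \emph{strata} of $(Y,D)$ are $Y$, the components of $D$, and the connected components of their pairwise intersections. We make the following assumptions.
\begin{enumerate}
\item[(H1)] There is a finite unramified Galois extension of discrete valuation rings $\OO\subset\OO'$, with group $G$ and fraction field $K'$, such that $\Gal(\bar K/K')$ acts trivially on $\NS(Y_{\bar K})$ and on the sets of components and nodes of $D_{\bar K}$.
\item[(H2)] The schemes $Y\otimes_\OO\OO'^H$, for all subgroups $H\subset G$, lift line bundles. So do the components of $D$ with geometrically connected fibers.
\end{enumerate}
By (H1), the Stein factorization of a stratum is the spectrum of one of the local rings $\OO'^H$. Hence each stratum has an irreducible special fiber. Note also that specialization from $Y_{\bar K}$ to $Y_{\bar\kappa}$ preserves intersection numbers, so it is injective on numerical classes.

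\begin{lem}\label{lem:strata}
If the special fiber of a stratum $W$ is $\kappa$-rational, then $W_K$ is $K$-rational.
\end{lem}

\begin{proof}
If $W_\kappa$ is a rational point, then $W=\Spec\OO$. If $W_\kappa\simeq\PP^1_\kappa$, then $W_K$ is a conic, and it carries a line bundle of degree one by (H2). It remains to treat $W=Y$. In this case $Y_K$ is geometrically rational by Castelnuovo's criterion.

We first check $(*)$ for $Y_K$. Let $\ell\in\Pic(Y_{\bar K})$ be invariant under $\Gal(\bar K/L)$, and let $H$ be the image of this group in $G$. Then $\ell$ is invariant over the subfield $K'^H$ of $L$. Its specialization is therefore invariant over the residue field $\kappa''$ of $\OO'^H$. Since $Y(\kappa)\neq\emptyset$, the specialization is the class of a line bundle on $Y_{\kappa''}$. This class lifts to $Y\otimes\OO'^H$ by (H2), and the lift represents $\ell$ because specialization is injective.

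Next, let $E\subset Y_\kappa$ be an irreducible curve which is geometrically a disjoint union of $(-1)$-curves. The line bundle $\OO(E)$ lifts to $Y$, since numerical and linear equivalence agree on $Y_\kappa$. As $H^1(Y_\kappa,\OO(E))=0$, the curve $E$ lifts to a smooth family of disjoint $(-1)$-curves. Contracting this family gives a smooth projective $\OO$-scheme, which again lifts line bundles. We repeat until the special fiber is minimal. It is $\kappa$-rational, so its canonical class has square at least $5$, and the same then holds on the generic fiber. That fiber inherits $(*)$ from $Y_K$, and Lemma \ref{lem:rational} applies.
\end{proof}

\begin{prop}\label{prop:lift}
Assume \textup{(H1)} and \textup{(H2)}. If $(Y\setminus D)_\kappa$ is cylindrical over $\kappa$, then $(Y\setminus D)_K$ is cylindrical over $K$.
\end{prop}

\begin{proof}
We use only two properties: $Y$ lifts line bundles, and the conclusion of Lemma \ref{lem:strata} holds. The latter implies that $W(\OO)\to W(\kappa)$ is surjective for every stratum $W$ with rational special fiber. Indeed, a $\kappa$-point lifts to the completion of $\OO$ by Hensel's lemma, and $W(K)$ is dense in $W(\widehat K)$ for a smooth rational variety.

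Let $U=Z\times\A^1$ be a cylinder in $(Y\setminus D)_\kappa$. Let $\rho:Y_\kappa\dashrightarrow\bar Z$ be the induced map to the smooth completion of $Z$. On a resolution of the indeterminacy of $\rho$ which is an isomorphism over $U$, exactly one geometric curve outside $U$ dominates $\bar Z$. It is the section at infinity $\Sigma$.

Suppose that $\rho$ is not a morphism. Above each geometric indeterminacy point lies a curve dominating $\bar Z$. So there is only one such point $y$; it is $\kappa$-rational and lies outside $U$. The same applies after each blow-up, so $\Sigma$ is an exceptional curve isomorphic to $\PP^1_\kappa$. It follows that $Y_\kappa$ is $\kappa$-rational and that the components of $D_\kappa$ lie in fibers of a $\PP^1$-fibration. A component through $y$ is then a smooth curve of genus zero with a rational point.

Thus the smallest stratum containing $y$ has a rational special fiber, and $y$ lifts to a section of that stratum. Blow up this section, and replace $D$ by the union of its strict transform and the exceptional divisor. The new complement is an open subset of the old one and still contains $U$. The new strata are strict transforms of old ones, a copy of $\PP^1_\OO$, and sections. So our two properties persist. After finitely many such steps, $\rho$ is a morphism.

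Let $C$ be a general fiber of $\rho_{\bar\kappa}$. It is a smooth rational curve, not contained in $D$, with $C^2=0$, $\Sigma\cdot C=1$ and $D\cdot C\leq1$. Its normal bundle is trivial, so the Hilbert scheme of $Y$ is smooth over $\OO$ at $[C]$. Hence $C$ is the specialization of a smooth rational curve $C'\subset Y_{\bar K}$ with $C'^2=0$. Such a curve is a fiber of a $\PP^1$-fibration of $Y_{\bar K}$.

A closed fiber of $\rho$ is numerically a positive multiple $eC$, and its class lifts to a line bundle on $Y$. By injectivity of specialization, this line bundle is numerically equivalent to $eC'$ on $Y_{\bar K}$. So the numerical class of $C'$ is Galois invariant. The fibration is determined by this class, and therefore descends to a morphism $Y_K\to\Gamma$ over $K$. A lift of the class of $\Sigma$ has degree one on the generic fiber, which is thus $\PP^1_{K(\Gamma)}$. Since $D$ has degree at most one on this fiber, its complement contains $\A^1_{K(\Gamma)}$. We conclude by Lemma \ref{lem:basic} b).
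\end{proof}

\section{Proof of Theorems \ref{thm:fields} and \ref{thm:poly}}

By Proposition \ref{prop:encode}, we have to express algebraic dependence as the existence of a point on a \emph{projective} scheme over a rational function field. Pasten and Vidaux \cite{PV} and Fehm \cite{Fe} recently gave existential definitions of $\F_q[t]$ in $\F_q(t)$. An existential definition is not enough here, because points at infinity would also produce cylinders. We build the equations directly.

Fix $p$ and $n$, and choose a power $r\geq3$ of $p$ with
\begin{equation}\label{eq:r}
(r-1)^n>r^{n-1}.
\end{equation}
Let $\bw=(x_0,x_1,\dots,x_n,z,t)$ and $R=\F_p[s_1,\dots,s_n][\bw]$. Throughout, $\kappa$ is a field of characteristic $p$ with a point $s\in\kappa^n$, and $K$ is the $R$-algebra $\kappa(\bw)$.

\subsection{Systems without solutions at infinity}

\begin{defn}
A finite system of polynomial equations over $R$ is \emph{complete} if the affine scheme $V^\circ$ it defines is open in a projective $R$-scheme $V$ such that $V(K)=V^\circ(K)$ for all $(\kappa,s)$.
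\end{defn}

\begin{lem}\label{lem:complete}
Completeness is preserved by the following operations:
\begin{enumerate}
\item[a)] juxtaposing systems in disjoint sets of unknowns;
\item[b)] adding unknowns $y=(y_\alpha)$ and an equation $\sum_\alpha c_\alpha y_\alpha^r=\ell(y)$. Here $\ell$ has degree at most one in $y$, its coefficients and the $c_\alpha$ are polynomials over $R$ in the old unknowns, and the $c_\alpha$ are linearly independent over $K^r$ at every solution in $K$ of the old system.
\end{enumerate}
\end{lem}

\begin{proof}
For a), take the product. For b), take the closure of the new scheme in the product of $V$ with the projective completion of the $y$-space. A $K$-point of this closure lies over $V^\circ$, so it satisfies the homogenized equation. At infinity this equation reads $\sum c_\alpha y_\alpha^r=0$, which has no nonzero solution.
\end{proof}

Let $w$ be one of the variables in $\bw$, or one of the elements $z-s_i$. We denote by $\mathrm{Fr}(w)$ the system
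\[
\xi\xi^*=1,\qquad v^r-v=\xi-w,\qquad w(u^r-u)=w\xi^*-1
\]
in the unknowns $\xi,\xi^*,v,u$, and we call $\xi$ its \emph{output}. This way of defining Frobenius powers is due to Pheidas \cite{Ph}; see also Videla \cite{Vi} for $p=2$. We include the argument in the form we need.

\begin{lem}\label{lem:frob}
The system $\mathrm{Fr}(w)$ is complete. The outputs of its solutions in $K$ are exactly the elements $w^{r^e}$, $e\geq0$.
\end{lem}

\begin{proof}
Embed $K$ in a rational function field $\Omega(w)$ with $\Omega$ algebraically closed. Let $\wp$ be the additive group of all $v^r-v$, $v\in\Omega(w)$. Every pole of an element of $\wp$ has order divisible by $r$.

Take the closure of the system in $(\PP^1)^4$. A $K$-point with $\xi=\infty$ has $\xi^*=0$. Then $u$ is finite and $-1/w\in\wp$, which is false. Likewise $\xi^*\neq\infty$. So $u$ and $v$ are finite as well, and the system is complete.

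The output $w^{r^e}$ is obtained with $v=\sum_{j<e}w^{r^j}$ and $u=\sum_{j<e}w^{-r^j}$. Conversely, suppose that $\xi-w$ and $1/\xi-1/w$ lie in $\wp$. Then $\xi$ is not constant. If it is an $r$-th power in $\Omega(w)$, its root satisfies the same conditions. So we assume that it is not, and show that $\xi=w$.

The orders of $\xi$ away from $0$ and $\infty$ are divisible by $r$. Hence its orders at $0$ and $\infty$ are not. A zero at $\infty$ would give $1/\xi-1/w$ a pole of forbidden order, and a multiple pole at $\infty$ would do the same for $\xi-w$. So $\xi$ has a simple pole at $\infty$ and, symmetrically, a simple zero at $0$. Thus $\xi=wy^r$, with $y$ regular at $0$ and $\infty$. Differentiating $wy^r-w=v^r-v$ gives $y^r-1=-dv/dw$. A pole of $y$ of order $m\geq1$ is a pole of $v$ of order $m$, so $rm\leq m+1$, contrary to $r\geq3$. Hence $y$ is constant, and $(y^r-1)w\in\wp$ forces $y^r=1$.
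\end{proof}

\subsection{Polynomials with algebraic coefficients}

Write $\bx=(x_0,\dots,x_n)$, $I=\{0,\dots,r-1\}^{n+1}$ and $I'=\{0,\dots,r-2\}^{n+1}$. The system $\mathrm{Pol}$ consists of the systems $\mathrm{Fr}(x_i)$, $0\leq i\leq n$, with outputs $\xi_i$, together with the equations
\begin{align}
\sum_{\alpha\in I}\bx^\alpha h_\alpha^r&=h,\qquad\text{where } h:=h_{(r-1,\dots,r-1)},\label{eq:cartier}\\
\sum_{\alpha\in I'}\bx^\alpha y_\alpha^r&=h\prod_{i=0}^n(\xi_i-x_i),\label{eq:exact}
\end{align}
in new unknowns $h_\alpha$ and $y_\alpha$. It is complete by Lemmas \ref{lem:complete} and \ref{lem:frob}. Let $Q$ denote the common value of the two sides of \eqref{eq:exact}. The \emph{output} of $\mathrm{Pol}$ is
\[
P=\frac{\partial Q}{\partial x_0}=\sum_{\alpha\in I'}\frac{\partial\bx^\alpha}{\partial x_0}\,y_\alpha^r,
\]
which is a polynomial expression in the unknowns. Equation \eqref{eq:cartier} says that $h\,dx_0\wedge\dots\wedge dx_n$ is fixed by a power of the Cartier operator. For one variable and $r=p$, it defines a wound unipotent group studied by Oesterl\'e \cite{Oe}.

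For $q=r^e$ with $e\geq1$, call a polynomial in $\F_p[x_1,\dots,x_n]$ \emph{$q$-admissible} if every exponent of every variable in it is less than $q$ and has no digit $r-1$ in base $r$.

\begin{lem}\label{lem:pol}
The output of every solution of $\mathrm{Pol}$ in $K$ belongs to $\overline{\F}_p[\bx]$. Every $q$-admissible polynomial is the output of a solution with $\xi_i=x_i^q$ for all $i$.
\end{lem}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\kappa(z,t)$. Each $g\in\Omega(\bx)$ is uniquely a sum $\sum_{\alpha\in I}\bx^\alpha g_\alpha^r$. Put $C(g)=g_{(r-1,\dots,r-1)}$. The map $C$ is additive, preserves polynomials, and satisfies $C(a^rg)=aC(g)$. It fixes $e_\zeta=\prod_i(x_i-\zeta_i)^{-1}$ for every $\zeta\in\Omega^{n+1}$, because $C(e_\zeta^{1-r})=1$.

Consider a solution, so that $C(h)=h$. Write $h=a/\prod g^{m_g}$ in lowest terms, with distinct irreducible polynomials $g$. Then $C(h)\prod g^{\lceil m_g/r\rceil}$ is a polynomial. Hence $m_g\leq\lceil m_g/r\rceil$, that is, $m_g\leq1$. So $h$, and therefore $Q$, has a squarefree denominator.

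Suppose that an irreducible $g$ divides the denominator of $Q$. Choose $i$ with $\partial g/\partial x_i\neq0$, and view $Q$ as a function of $x_i$ over an algebraic closure of the field of the other variables. It has a simple pole at a root $c$ of $g$. But the expansion of the left side of \eqref{eq:exact} in powers of $x_i-c$ contains no exponent congruent to $-1$ modulo $r$. This contradiction shows that $Q$ is a polynomial.

By Lemma \ref{lem:frob}, $\xi_i=x_i^{q_i}$ with $q_i$ a power of $r$. We may assume that $Q\neq0$, so that all $q_i>1$. Put $\Delta=\prod_i(x_i^{q_i}-x_i)$. Then $h=Q/\Delta$, and $C(h)=h$ becomes $C(Q\Delta^{r-1})=Q$. If $d$ is the degree of $Q$ in $x_i$, this gives $rd+r-1\leq d+(r-1)q_i$, so $d<q_i$. Lagrange interpolation now yields
\begin{equation}\label{eq:partial}
Q/\Delta=(-1)^{n+1}\sum_{\zeta\in\F_{q_0}\times\dots\times\F_{q_n}}Q(\zeta)e_\zeta .
\end{equation}
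The $e_\zeta$ are linearly independent, so $C(h)=h$ means that all $Q(\zeta)$ lie in $\F_r$. Hence $Q$ and $P$ have coefficients in $\overline{\F}_p$.

Now let $P$ be $q$-admissible, with $q=r^e$. Let $Q\in\F_p[\bx]$ be the remainder of $\sum_{j=0}^{e-1}(x_0P)^{r^j}$ modulo all the $x_i^q-x_i$. Raising a monomial to the $r$-th power and reducing permutes cyclically the $e$ digits of each exponent. So no exponent in $Q$ is congruent to $-1$ modulo $r$, and $Q$ has the form of the left side of \eqref{eq:exact}. The values of $Q$ on $\F_q^{n+1}$ are traces from $\F_q$ to $\F_r$. By \eqref{eq:partial} with all $q_i=q$, the function $h=Q/\Delta$ is fixed by $C$. This gives a solution in $\F_p(\bx)$. The $j$-th summand of $Q$ involves $x_0$ only through the factor $x_0^{r^j}$, so $\partial Q/\partial x_0=P$.
\end{proof}

\begin{lem}\label{lem:count}
If $s_1,\dots,s_n$ are algebraically dependent over $\F_p$, then for some $q$ a nonzero $q$-admissible polynomial vanishes at $s$.
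\end{lem}

\begin{proof}
Let $H\neq0$ be a relation of degree $\delta$, and let $q=r^e>\delta$. The polynomials of degree less than $q$ in each variable form a space of dimension $q^n$. The multiples of $H$ in it have codimension at most $q^n-(q-\delta)^n\leq n\delta r^{e(n-1)}$. The $q$-admissible polynomials form a subspace of dimension $(r-1)^{en}$. By \eqref{eq:r}, these two subspaces meet nontrivially for large $e$.
\end{proof}

\subsection{Constant terms}

It remains to express the conditions $P\neq0$ and $P(s)=0$. Put $x=(x_1,\dots,x_n)$, $J=\{0,\dots,r-1\}^n$ and $E=\kappa(x_0,z)$, so that $K=E(t)(x)$.

\begin{lem}\label{lem:ct}
Let $\sigma\in E^n$ and $q=r^e$. Let $G$ be a Laurent polynomial in $x-\sigma$ with coefficients in $E$ and constant term $c$. Consider the equation
\[
\sum_{\alpha\in J}(x-\sigma)^\alpha y_\alpha^r-y_0=t^qG .
\]
If it has a solution in $K$, then $c=0$. Conversely, it has a solution in $K$ if $c=0$, the coefficients of $G$ are $q$-th powers in $E$, and no nonzero exponent vector of $G$ lies in $q\mathbb{Z}^n$.
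\end{lem}

\begin{proof}
Put $X=x-\sigma$ and expand in the field $E(t)((X_1))\cdots((X_n))$. For $\alpha\neq0$, the series $X^\alpha y_\alpha^r$ has no constant term. So if $a\in E(t)$ is the constant term of $y_0$, then $a^r-a=ct^q$. Over $\bar E$, it follows that $c^{1/q}t$ is of the form $b^r-b$. Such a function has no simple pole, hence $c=0$.

For the converse, the values of the left side form an additive subgroup $\mathcal N$ of $K$. It contains $a^rX^\beta$ for all $a\in K$ and $\beta\notin r\mathbb{Z}^n$. It also contains every $b^r-b$, so it is stable under $b\mapsto b^r$. By hypothesis, each term of $t^qG$ has the form $(a^rX^\beta)^{r^j}$ with $j<e$ and $\beta\notin r\mathbb{Z}^n$. Thus $t^qG\in\mathcal N$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Juxtapose the following systems:
\begin{itemize}
\item three copies of $\mathrm{Pol}$, with outputs $P,P_1,P_2$; we write $\xi_i^*$ for the inverse of $\xi_i$ in the first copy;
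\item $\mathrm{Fr}(t)$, with output $\tau$;
\item $\mathrm{Fr}(z)$ and $\mathrm{Fr}(z-s_i)$ for $1\leq i\leq n$, with outputs $\gamma$ and $\gamma_i$.
\end{itemize}
Put $\sigma_i=\gamma-\gamma_i$. Add new unknowns $a_\alpha,b_\alpha$, $\alpha\in J$, and the equations
\begin{align}
\sum_{\alpha\in J}x^\alpha a_\alpha^r-a_0&=\tau\Bigl(PP_1P_2\prod_{i=1}^nx_i\xi_i^*-1\Bigr),\label{eq:nonzero}\\
\sum_{\alpha\in J}(x-\sigma)^\alpha b_\alpha^r-b_0&=\tau P.\label{eq:value}
\end{align}
Lemma \ref{lem:frob} shows that always $\sigma_i\in\kappa[z]$, so the $(x-\sigma)^\alpha$ are linearly independent over $K^r$. The whole system is therefore complete by Lemma \ref{lem:complete}. By Proposition \ref{prop:encode}, it suffices to show that it has a solution in $K$ exactly when $s_1,\dots,s_n$ are algebraically dependent.

Suppose that it has a solution. We may assume that $\kappa$ is algebraically closed. By Lemma \ref{lem:pol}, $P\in\overline{\F}_p[x_0,x]$. Lemma \ref{lem:ct} applied to \eqref{eq:nonzero} excludes $P=0$, and applied to \eqref{eq:value} it gives $P(x_0,\sigma)=0$. Setting $z=0$, we obtain $P(x_0,s_1^{q_1},\dots,s_n^{q_n})=0$ for some powers $q_i$ of $r$. Any nonzero coefficient of $P$ with respect to $x_0$ now gives a nontrivial relation between the $s_i$ over $\overline{\F}_p$. So they are algebraically dependent over $\F_p$.

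Conversely, suppose that they are dependent. By Lemma \ref{lem:count}, there is a $q$-admissible $P$ with $P(s)=0$ in which some monomial $x^\mu$ has coefficient $1$. Since $r\geq3$, every digit is a sum of two digits different from $r-1$. So there are $q$-admissible monomials $P_1,P_2$ with $P_1P_2=\prod_ix_i^{q-1-\mu_i}$. Realize $P,P_1,P_2$ as outputs by Lemma \ref{lem:pol}, and use the exponent $q$ in every system $\mathrm{Fr}$.

The right side of \eqref{eq:nonzero} is then $t^q(x^{-\mu}P-1)$. The Laurent polynomial $x^{-\mu}P-1$ has coefficients in $\F_p$, no constant term, and exponents of absolute value less than $q$. Moreover $\sigma_i=s_i^q$. So the expansion of $P$ in $x-\sigma$ has coefficients in $\F_p[\sigma]\subset\kappa^q$, exponents less than $q$, and constant term $P(s)^q=0$. Both equations are solvable by Lemma \ref{lem:ct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
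The first assertion follows from the argument of \cite[\S3]{DK}, which we recall. Shrink $S$ so that all closed fibers are cylindrical. Descend $f$ to $f_0:X_0\to S_0$ over a finitely generated subfield $k_0$. Since $k$ has infinite transcendence degree, there is a $k_0$-embedding $k_0(S_0)\to\bar k$. It identifies a base change of the generic fiber of $f_0$ with a geometric closed fiber of $f$. By Lemma \ref{lem:basic} a), the geometric generic fiber of $f_0$ is cylindrical, and so is its base change $X_{\bar\eta}$.

Now let $c_1,\dots,c_d$ be a transcendence basis of $k$ over $\F_p$. Take $F$ from Theorem \ref{thm:poly} with $n=d+1$, and let $X\subset\A^1_k\times\A^N_k$ be defined by $F(c_1,\dots,c_d,s,\cdot)\neq0$. At a closed point of $\A^1_k$, the coordinate $s$ is algebraic over $\F_p(c_1,\dots,c_d)$. At the geometric generic point it is not. Theorem \ref{thm:poly} gives the result.
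\end{proof}

\section{Proof of Theorem \ref{thm:zero}}

\subsection{Cylinders in a fibration by surfaces}

\begin{prop}\label{prop:vertical}
Let $k$ be algebraically closed of characteristic zero and let $f:X\to S$ be a dominant morphism of integral $k$-varieties. Let $\pi:X\dashrightarrow B$ be a dominant rational map of $S$-varieties with $\dim X-\dim B\leq2$. Suppose that for general $s\in S(k)$, the fiber $X_s$ contains a cylinder whose general lines are contracted by $\pi$. Then $X_{\bar\eta}$ is cylindrical. If $B=S$, a Zariski dense set of such points $s$ is enough.
\end{prop}

\begin{proof}
Call such cylinders \emph{vertical}. We shrink $S$ freely, and we first take $B$ projective over $S$. In a general fiber, a cylinder can be shrunk into the smooth locus. By Lemma \ref{lem:basic} c), it can then be shrunk away from the indeterminacy locus of $\pi$. So we may assume that $X$ is smooth and $\pi$ is a morphism.

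If $\dim X-\dim B=1$, replace $X$ by $X\times\mathbb{G}_m$. This is harmless: the coordinate of $\mathbb{G}_m$ is constant on the lines of any cylinder, so Lemma \ref{lem:basic} a) shows that $X_{\bar\eta}$ is cylindrical if $X_{\bar\eta}\times\mathbb{G}_m$ is. Next replace $B$ by its normalization in the algebraic closure of $k(B)$ in $k(X)$. Shrinking $B$ only shrinks vertical cylinders. By resolution of singularities, we may thus assume that $B$ is affine and smooth over $S$, and that $X=Y\setminus D$. Here $Y\to B$ is a smooth projective family of geometrically connected surfaces, and $D$ is a relative simple normal crossing divisor.

Choose a finite Galois extension of $k(B)$ which trivializes the Galois actions on the N\'eron--Severi group of the geometric generic fiber of $Y\to B$ and on the components and nodes of its boundary. After shrinking $B$, it corresponds to a finite \'etale Galois cover $B'\to B$.

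An \'etale base change of $S$ splits these data into finitely many families of the same kind, in each of which $B'\to S$ has geometrically irreducible fibers. For every $s\in S(k)$, at least one of these families has a vertical cylinder over $s$. It suffices to find a cylinder in the geometric generic fiber of one of them.

For each family, consider the varieties $W=Y\times_B(B'/H)$, for all subgroups $H$ of $\Gal(B'/B)$. Consider also the components $W$ of $D$ with geometrically connected fibers over $B$. After shrinking $S$, each of these finitely many $W$ has a smooth projective completion $\overline W\to S$. After a further \'etale base change, line bundles on $\overline W$ generate $\NS(\overline W_{\bar\eta})$. Theorem \ref{thm:andre}, applied to the disjoint union of all the $\overline W$, gives a point $s\in S(k)$ such that
\begin{equation}\label{eq:ns}
\Pic(\overline W)\longrightarrow\NS(\overline W_s)\quad\text{is surjective for every }W.
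\end{equation}
From now on we work with a family having a vertical cylinder over this point $s$.

Choose a $k$-morphism $\Spec k[[\epsilon]]\to S$ sending the closed point to $s$ and the generic point to $\eta$. Since we may assume $S$ smooth, it is enough to send local parameters at $s$ to algebraically independent power series without constant term. Let $\OO$ be the local ring of $B\times_S\Spec k[[\epsilon]]$ at the generic point of $B_s$. It is a discrete valuation ring with residue field $\kappa=k(B_s)$. Its fraction field $K$ is the function field of $B\times_S\Spec k((\epsilon))$.

We check the assumptions of \S\ref{sub:lift} for the pullback of $(Y,D)$ to $\OO$. Since $B'_s$ is irreducible, the pullback of $B'$ is the spectrum of a discrete valuation ring, and (H1) holds. A line bundle on $W\times_B\Spec\kappa$ extends to the smooth variety $\overline W_s$. By \eqref{eq:ns}, the extension differs from the restriction of a line bundle on $\overline W$ by an algebraically trivial one. The latter is numerically trivial on the fibers of $W_s\to B_s$, which proves (H2).

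The vertical cylinder in $X_s$ induces a cylinder over $\kappa$ in $X\times_B\Spec\kappa$. By Proposition \ref{prop:lift}, $X\times_B\Spec K$ is cylindrical over $K$. Hence $X\times_S\Spec k((\epsilon))$ is cylindrical by Lemma \ref{lem:basic} b), and $X_{\bar\eta}$ is cylindrical by Lemma \ref{lem:basic} a).

Finally, suppose that $B=S$ and that only a dense set of fibers is cylindrical. After the reductions we have $B'=B=S$, and one of the families still has a cylindrical fiber $X_s$. For this family, the varieties $W=\overline W$ are $Y$ and families of curves. The surface $Y_s$ is ruled, so $H^2(Y_s,\OO_{Y_s})=0$. The Picard numbers of $Y_s$ and $Y_{\bar\eta}$ then both equal the second Betti number. Thus \eqref{eq:ns} holds for this family at this point, and the rest of the proof is unchanged.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
It suffices to show that $X_{\bar\eta}$ is cylindrical, so we may assume that $k=\bar k$. Case b) is the last assertion of Proposition \ref{prop:vertical}.

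In case a), spread out the maximal rationally connected fibration of a smooth projective model of the generic fiber \cite[IV.5]{Ko} to a map $\pi:X\dashrightarrow B$ over $S$. The components of $B_{\bar\eta}$ are not uniruled \cite[Corollary 1.4]{GHS}. In characteristic zero, uniruledness and rational connectedness are constant in smooth projective families \cite[IV.1.10 and IV.3.11]{Ko}. So for general $s$, the components of $B_s$ are not uniruled, and the general fibers of $\pi_s$ have rationally connected projective models.

The first property implies that $\pi$ contracts the general lines of every cylinder in $X_s$. The second implies that a dominant rational map from a component of $X_s$ to a non uniruled variety factors through $\pi_s$ \cite[Lemma 4]{DK}. By hypothesis, there is such a map whose target has dimension at least $\dim X_s-2$. Hence $\dim X-\dim B\leq2$, and Proposition \ref{prop:vertical} applies.
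\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
By Theorem \ref{thm:fields} over $\bar k$, or by Theorem \ref{thm:zero}, the generic fiber contains a cylinder over a finite Galois extension $L$ of $k(S)$. Spread out two of its Galois conjugates over a model $T$ of $L$. The set of points at which their lines coincide is constructible. By uniqueness it is dense in the general closed fibers over $T$, so it contains the generic point. Thus all conjugates are equivalent.

As in \cite[Remark 13]{DK}, we can then shrink the cylinder so that it is Galois stable together with its projection. It descends to an open subset of $X_\eta$ with a fibration whose generic fiber is a form of $\A^1$. In characteristic zero such a form is trivial, and we conclude by Lemma \ref{lem:basic} b).
\end{proof}

\begin{rem}\label{rem:open}
Proposition \ref{prop:encode} holds in every characteristic. So (C) for $\overline{\mathbb{Q}}$ would imply the following for every integral $\overline{\mathbb{Q}}$-variety $S$ and every projective morphism $V\to S\times\A^l$: if $V_s\to\A^l$ has a rational section for all $s\in S(\overline{\mathbb{Q}})$, then so does $V_{\bar\eta}\to\A^l_{\bar\eta}$. The locus where a rational section exists is a countable union of closed subsets, by a result of Vistoli \cite[\S6]{RS}. We do not know whether it can contain all algebraic points without containing $\eta$.
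\end{rem}

\end{document}
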